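\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ra}{\rightarrow}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pH}{{}^{\mathfrak p}\!H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Uniruledness of Fano schemes in positive characteristic}
\author{Claude}
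\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over $\CC$, the variety of $r$-planes on a general complete intersection is uniruled exactly when it is Fano. Assuming that some equation has degree at least three, we prove the same for a very general complete intersection in characteristic $p$, for all $p$ outside a finite set depending only on $r$ and the multidegree. We also bound the codimension of the locus swept out by rational curves. For hypersurfaces we prove a version valid for every $p$, in a range of the same order of magnitude. In particular, for $n\geq 3$ a very general hypersurface of degree $n$ in $\PP^n$ contains no rational scroll, in any positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset \PP^n$ be a complete intersection of multidegree $\mathbf d=(d_1,\ldots,d_c)$ over an uncountable algebraically closed field $k$. We assume throughout that every $d_i$ is at least $2$ and that some $d_i$ is at least $3$. For $r\geq 1$, the $r$-planes lying on $X$ are parametrized by the \emph{Fano scheme} $F_r(X)$. Its geometry is governed by the two numbers
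\[
\delta_r=(r+1)(n-r)-\sum_i\binom{d_i+r}{r},\qquad m=\sum_i\binom{d_i+r}{r+1}.
\]
Debarre and Manivel \cite[Th\'eor\`eme 2.1]{DM98} showed, in any characteristic, that for general $X$ the Fano scheme is empty if $\delta_r<0$, is nonempty and smooth of dimension $\delta_r$ if $\delta_r\geq 0$, and is connected if $\delta_r>0$. By adjunction its canonical bundle is $\OO(m-n-1)$. So if $\delta_r>0$ and $k$ has characteristic zero, $F_r(X)$ is uniruled if and only if $n\geq m$.

Rational curves on $F_1(X)$ correspond to \emph{rational scrolls} in $X$, that is, to surfaces swept out by a family of lines over a rational curve. Excluding these is the first case of Koll\'ar's proposal to show that Fano hypersurfaces need not be unirational by excluding rational surfaces. Over $\CC$, Beheshti and Starr \cite{BS08} excluded rational surfaces ruled by curves of low degree through a general point when $X$ has index one. Riedl and Yang \cite[Theorem 3.3]{RY20} showed that a very general complex hypersurface of degree $d$ has no rational scroll at all if $6n\leq (d+1)(d+2)$. Here we take up these questions in characteristic $p$.

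\begin{definition}
The \emph{rational locus} of a projective variety $Y$ is the union of the rational curves on $Y$. It has \emph{codimension at least $\epsilon$} if it lies in a countable union of subvarieties of codimension at least $\epsilon$.
\end{definition}

Thus $Y$ fails to be uniruled exactly when its rational locus has codimension at least $1$, and $Y$ has no rational curve if that codimension is at least $\dim Y$. Inseparable unirulings are allowed, and the canonical bundle does not obstruct them.

\begin{example}[\cite{Shi74}]
In odd characteristic $p$, the Fermat surface of degree $p^a+1$ is unirational for every $a\geq 1$. It is of general type once its degree is at least $5$.
\end{example}

Riedl and Woolf \cite{RW18} proved that this does not happen for a very general complete intersection: it is uniruled only if it is Fano. This is the case $r=0$ of our problem. Their proof rests on a theorem of Katz \cite{Kat73} on the cohomology of complete intersections, which does not apply to $F_r(X)$ for $r\geq 1$. Our first result gives the exact threshold for every $r$, in almost all characteristics.

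\begin{theorem}\label{sharp}
Given $r$ and $\mathbf d$, there is a finite set of primes $\Sigma(r,\mathbf d)$ with the following property. Suppose that $k$ has characteristic $p\notin\Sigma(r,\mathbf d)$, that $\delta_r>0$, and that $X\subset\PP^n$ is very general. Then $F_r(X)$ is uniruled if and only if $n\geq m$. If $n<m$, its rational locus has codimension at least $m-n$.
\end{theorem}

\begin{remark}
We have $\delta_r-(m-n)=\delta_{r+1}+2r+2$, so by the theorem $F_r(X)$ has no rational curve when $\delta_{r+1}\leq -2r-2$. When $\delta_{r+1}\geq 0$, there is an $(r+1)$-plane on $X$, and $F_r(X)$ contains lines. This decides the existence of rational curves on $F_r(X)$ for all but at most two values of $n$.
\end{remark}

The proof gives no bound on $\Sigma(r,\mathbf d)$, and we do not know whether it can be taken to be empty. For hypersurfaces of degree $d$, a different argument works for every prime in a smaller range. Put
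\[
N=r+\#\Big\{\beta\in\ZZ_{\geq 0}^{r+1}\ \Big|\ \beta_0+\cdots+\beta_r\leq d-2,\ \ \beta_0=\max_i\beta_i\Big\}.
\]
For fixed $r$ and large $d$, this number is asymptotic to $m/(r+1)$. For $r=1$ it equals $\lfloor d^2/4\rfloor+1$.

\begin{theorem}\label{everyp}
Let $k$ have any positive characteristic, and let $X\subset\PP^n$ be a very general hypersurface of degree $d\geq 3$ with $r<n\leq N$. Then the rational locus of $F_r(X)$ has codimension at least $N-n+1$.
\end{theorem}

Comparing these two bounds with $\delta_1=2n-3-d$ gives the following.

\begin{corollary}\label{scrolls}
In characteristic $p$, a very general hypersurface of degree $d\geq 3$ in $\PP^n$ contains no rational scroll if either
\begin{enumerate}
\item $6n\leq d^2+3d+6$ and $p\notin\Sigma(1,d)$, or
\item $3n\leq\lfloor d^2/4\rfloor+d+5$, which is the case whenever $n\leq d$.
\end{enumerate}
\end{corollary}

The bound in (1) agrees with the one over $\CC$ that is attributed to Ein in \cite[Section 3]{RY20}.

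Both theorems are obtained by showing that the Cartier operator is not nilpotent for one value of $n$, and then taking linear sections. Section \ref{formal} sets up this obstruction to uniruledness. Section \ref{bounding} treats linear sections and proves Theorems \ref{sharp} and \ref{everyp}. The first of these depends on a nonvanishing statement for Calabi--Yau Fano schemes, whose proof occupies Section \ref{calabiYau}.

\section{Formal properties of the Cartier operator}\label{formal}
In this section and the next, $k$ has characteristic $p>0$. Let $L$ be a function field over $k$ with separating transcendence basis $y=(y_1,\ldots,y_s)$, and write $dy=dy_1\wedge\cdots\wedge dy_s$. The Cartier operator $C$ is the additive map on top forms of $L/k$ given, for $g\in L$ and $I\in\{0,\ldots,p-1\}^s$, by
\[
C(g^py^Idy)=\begin{cases}g\,dy&\text{if } I=(p-1,\ldots,p-1),\\ 0&\text{otherwise.}\end{cases}
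\]
It does not depend on $y$, commutes with pullback to finite separable extensions, and preserves regular forms on smooth varieties \cite[Section 1.3]{BK05}.

\begin{definition}
Let $\pi:Y\ra B$ be a proper morphism with $Y$ smooth and irreducible, and let $K$ be the function field of $\pi(Y)$. Write $M(Y)$ for the $K$-vector space of rational top forms on $Y$ over $k$ that are regular along the generic fiber $Y_K$. We call $\pi$ \emph{Cartier nondegenerate} if no power of $C$ vanishes on $M(Y)$.
\end{definition}

The next proposition is a relative form of the familiar principle that ordinary varieties with a canonical form are not uniruled; compare \cite{PZ21}.

\begin{proposition}\label{obstruction}
If $\pi:Y\ra B$ is Cartier nondegenerate, then there is no dominant morphism $\PP^1\times T\ra Y$, with $T$ a variety, taking each $\PP^1\times\{t\}$ onto a curve in a fiber of $\pi$.
\end{proposition}
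\begin{proof}
Suppose there is one. After cutting $T$ by general hyperplanes, we may assume it is generically finite. Then $L'=k(T)(u)$ is a finite extension of $k(Y)$, and $K\subset k(T)$. Let $L$ be the separable closure of $k(Y)$ in $L'$, and choose $q=p^j$ such that
\[
L^q\subset L'^q\subset L.
\]

Duality for finite morphisms attaches a trace map on top forms to every finite extension of function fields over $k$. These maps are transitive. The trace of a form is regular at a divisorial valuation if the form is regular at all the valuations above it. Finally, $\Tr_{L/L^q}$ becomes $C^j$ when $L^q$ is identified with $L$ by Frobenius \cite[Section 1.3]{BK05}.

Let $\eta\in M(Y)$, viewed as a top form of $L$. The field $L'^q=k(T)^q(u^q)$ is the function field of a projective line over $k(T)^q$. A closed point of this line gives a divisorial valuation of $L'^q$ whose extension to $L$ is trivial on $K$. By properness the extension has a center on $Y_K$, so $\eta$ is regular there. Hence $\Tr_{L/L'^q}(\eta)$ is regular at every closed point of the line. As $\PP^1$ has no nonzero regular differentials, this trace is zero. By transitivity $C^j(\eta)=0$ over $L$, and so also over $k(Y)$, since $L/k(Y)$ is separable. Thus $C^j$ vanishes on $M(Y)$, a contradiction.
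\end{proof}

We apply this to the universal Fano scheme. Let $V=k^{n+1}$, let $G$ be the Grassmannian of $r$-planes in $\PP^n$, and let $S$ be its tautological subbundle. Put
\[
W=\bigoplus_i\Sym^{d_i}(V^\vee),\qquad E=\bigoplus_i\Sym^{d_i}(S^\vee),
\]
so that $\det E=\OO(m)$. The universal Fano scheme is
\[
\cF_n=\{(\Lambda,f)\in G\times W\mid f|_\Lambda=0\}.
\]
It is the total space of the kernel of the surjection $W\otimes\OO_G\ra E$. It is therefore smooth and irreducible, and its canonical bundle is the pullback of $\OO(m-n-1)$. We call $\cF_n$ Cartier nondegenerate if its projection to $W$ is.

\begin{lemma}\label{rankOne}
If $C$ is nonzero on $M(\cF_{m-1})$, then $\cF_{m-1}$ is Cartier nondegenerate.
\end{lemma}
\begin{proof}
The canonical bundle of $\cF_{m-1}$ is trivial. So $M(\cF_{m-1})$ is one-dimensional over the field of regular functions on the generic fiber. The identity $gC(\eta)=C(g^p\eta)$ shows that the image of $C$ is a subspace. If it is nonzero, then $C$ is surjective, and so are its powers.
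\end{proof}

The main input for Theorem \ref{sharp} is the following statement, proved in Section \ref{calabiYau}.

\begin{proposition}\label{hasse}
Given $r$ and $\mathbf d$, the family $\cF_{m-1}$ is Cartier nondegenerate for all but finitely many $p$.
\end{proposition}

\section{Bounding the rational locus}\label{bounding}
Nondegeneracy in one projective space controls the rational locus in all smaller ones.

\begin{theorem}\label{sections}
Suppose that $\cF_{n_0}$ is Cartier nondegenerate and that $r<n\leq n_0$. If $X\subset\PP^n$ is very general, then the rational locus of $F_r(X)$ has codimension at least $n_0-n+1$.
\end{theorem}

The method of passing to linear sections is due to Riedl and Yang \cite[Proposition 3.5]{RY20}, and was used in positive characteristic in \cite[Section 4]{RW18}. We need the following version of it. Here \emph{invariant} means invariant under the general linear group.

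\begin{lemma}\label{step}
Let $Z\subset\cF_n$ be an irreducible closed invariant subset of codimension $\epsilon$. Let $Z^+\subset\cF_{n+1}$ be the set of pairs $(\Lambda,f)$ such that $(\Lambda,f|_H)\in Z$ for some hyperplane $H\cong\PP^n$ containing $\Lambda$. Then $Z^+$ is irreducible, closed and invariant, and has codimension at most $\max(\epsilon-1,0)$.
\end{lemma}
\begin{proof}
Fix an $r$-plane $\Lambda_0\subset\PP^n$, and let $Z_0\subset W_0$ be the fibers of $Z\subset\cF_n$ over it. By invariance, $Z_0$ is irreducible of codimension $\epsilon$ in the vector space $W_0$.

The triples $(\Lambda,f,H)$ with $(\Lambda,f)\in\cF_{n+1}$ and $\Lambda\subset H$ form a projective bundle over $\cF_{n+1}$. Let $I$ be the subset on which $(\Lambda,f|_H)\in Z$. It is a homogeneous bundle over the variety of flags $\Lambda\subset H$, and its fiber is the preimage of $Z_0$ under a linear surjection. So $I$ is closed and irreducible of codimension $\epsilon$. Its image $Z^+$ is thus closed, irreducible and invariant, of codimension at most $\epsilon$.

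Suppose that $Z^+$ has codimension exactly $\epsilon$. Then $I$ is the whole preimage of $Z^+$, so every hyperplane section through $\Lambda$ of a member of $Z^+$ lies in $Z$. Write $\PP^n=\{z=0\}\subset\PP^{n+1}$. Take $f\in Z_0$, a tuple $g$ of forms on $\PP^n$ of degrees $d_i-1$, and a linear form $\ell$ on $\PP^n$ vanishing on $\Lambda_0$. Then $(\Lambda_0,f+zg)\in Z^+$, and restricting to the hyperplane $z=\ell$ gives $f+\ell g\in Z_0$. Every element of $W_0$ is a sum of tuples $\ell g$. Hence $Z_0=W_0$ and $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $R_{n,\nu}\subset\cF_n$ be the set of points lying on a rational curve of Pl\"ucker degree at most $\nu$ in a fiber of $\cF_n\ra W$. This set is invariant. It is closed because rational curves specialize to unions of rational curves \cite[Section II.2]{Kol96}. The maps of degree at most $\nu$ from $\PP^1$ to the fibers form a scheme of finite type, so Proposition \ref{obstruction} gives $R_{n_0,\nu}\neq\cF_{n_0}$.

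Let $Z$ be a component of $R_{n,\nu}$, of codimension $\epsilon$. The Fano scheme of a variety contains that of each of its hyperplane sections, so $Z^+\subset R_{n+1,\nu}$. After $n_0-n$ applications of Lemma \ref{step} we reach a subvariety of $R_{n_0,\nu}$ whose codimension in $\cF_{n_0}$ is at most $\max(\epsilon-n_0+n,0)$. Therefore $\epsilon\geq n_0-n+1$. The fiber of $Z$ over a general point of $W$ is empty or has dimension $\delta_r-\epsilon$. There are only countably many $Z$ as $\nu$ varies, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $n\geq m$, then $F_r(X)$ is a smooth Fano variety, so it is uniruled by Mori's theorem \cite[Theorem V.1.6]{Kol96}. For $n<m$, let $\Sigma(r,\mathbf d)$ be the set of primes excluded in Proposition \ref{hasse}, and apply Theorem \ref{sections} with $n_0=m-1$.
\end{proof}

For Theorem \ref{everyp} we find a polynomial whose initial term is the product of all the variables. This way of detecting Frobenius is used for splittings in \cite{Knu09}, and a similar one is used for Hasse--Witt matrices in \cite{AS16}.

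\begin{proof}[Proof of Theorem \ref{everyp}]
By Theorem \ref{sections}, it suffices to show that $\cF_N$ is Cartier nondegenerate. Note that $N<m$, because
\[
N-r\leq\binom{d+r-1}{r+1}=m-\binom{d+r-1}{r}\leq m-r-1.
\]

Take coordinates $t_0,\ldots,t_r,x_1,\ldots,x_{N-r}$ on $\PP^N$, and consider the chart of $G$ consisting of the planes $x_j=\sum_iA_{ij}t_i$. Write a form of degree $d$ as
\[
f=\sum_\alpha c_\alpha t^\alpha+\sum_\mu b_\mu\,\mu.
\]
Here $\alpha$ runs over the vectors in $\ZZ_{\geq0}^{r+1}$ with sum $d$, and $\mu$ runs over the monomials that involve some $x_j$. The restriction of $f$ to the plane is $\sum_\alpha(c_\alpha+\Phi_\alpha(A,b))t^\alpha$, for polynomials $\Phi_\alpha$ linear in $b$. So the part of $\cF_N$ over our chart is the affine space with coordinates $(A,b)$, and on it $c_\alpha=-\Phi_\alpha$. The form $\Omega=dA\wedge db$ comes from a trivialization of $\OO(m-N-1)$ on the chart. Up to a constant it is therefore a nonnegative power of a Pl\"ucker coordinate, so it is regular on $\cF_N$.

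For $0\leq i\leq r$, let $\mathcal A_i$ be the set of $\alpha$ for which
\[
g(\alpha):=\alpha_i-\max_{l\neq i}\alpha_l\geq 2.
\]
These sets are disjoint; call their union $\mathcal A$. Let $e_i$ denote the $i$th unit vector. The map $(\alpha,s)\mapsto\alpha-se_i$ identifies the pairs such that $\alpha\in\mathcal A_i$ and $2\leq s\leq g(\alpha)$ with the vectors of sum at most $d-2$ whose $i$th entry is maximal. Hence
\[
\sum_{\alpha\in\mathcal A_i}(g(\alpha)-1)=N-r.
\]
For each $i$ we may thus partition $\{1,\ldots,N-r\}$ into sets $J_\alpha$ of size $g(\alpha)-1$, indexed by $\alpha\in\mathcal A_i$. Define
\[
\mu_\alpha=t^{\alpha-(g(\alpha)-1)e_i}\prod_{j\in J_\alpha}x_j\qquad(\alpha\in\mathcal A_i).
\]
The exponent of $t$ has its unique largest entry in position $i$, and its sum determines $g(\alpha)$. So the monomials $\mu_\alpha$ are distinct.

Put $\lambda(\alpha)=\sum_l\alpha_l^2$. Give each $A_{ij}$ weight $0$, give $b_{\mu_\alpha}$ weight $\lambda(\alpha)$, and give every other $b_\mu$ weight $d^2+1$. We claim that for $\alpha\in\mathcal A_i$, the only term of lowest weight in $\Phi_\alpha$ is
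\begin{equation}\label{initial}
b_{\mu_\alpha}\prod_{j\in J_\alpha}A_{ij}.
\end{equation}
To see this, expand the restriction of $\mu_\alpha$. Each term is obtained by choosing a summand $A_{lj}t_l$ of $x_j$ for every $j\in J_\alpha$. Choosing $l=i$ throughout gives (\ref{initial}). Otherwise, say each $l\neq i$ is chosen $s_l$ times, and put $s=\sum_{l\neq i}s_l$, so that $1\leq s<g(\alpha)$. The term then contributes to $\Phi_{\alpha'}$ with $\alpha'=\alpha-se_i+\sum_{l\neq i} s_le_l$, and
\[
\lambda(\alpha')-\lambda(\alpha)=-2s\alpha_i+s^2+\sum_{l\neq i}(2s_l\alpha_l+s_l^2)\leq 2s\,(s-g(\alpha))<0.
\]
So its weight is greater than $\lambda(\alpha')$. The terms involving the remaining $b_\mu$ have weight greater than every value of $\lambda$. This proves the claim.

Now set
\[
P=\prod_{\alpha\in\mathcal A}\Phi_\alpha\cdot\prod_{\mu\notin\{\mu_\alpha\}}b_\mu.
\]
By the claim, the only term of lowest weight in $P$ is the product of all the coordinates $A_{ij}$ and $b_\mu$, each taken once. For $q=p^j$, the $(q-1)$st power of this product therefore has coefficient $1$ in $P^{q-1}$, and
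\[
C^j(\Omega/P)=C^j(P^{q-1}\Omega)/P\neq0.
\]
Since $\Phi_\alpha=-c_\alpha$, the function $P$ is pulled back from $W$. Thus $\Omega/P$ belongs to $M(\cF_N)$, and $\cF_N$ is Cartier nondegenerate.
\end{proof}

\section{The Cartier operator on Calabi--Yau Fano schemes}\label{calabiYau}
It remains to prove Proposition \ref{hasse}. From now on $n=m-1$, and we write $\cF=\cF_n$ and $\delta=\delta_r$. Since some $d_i\geq3$, we have
\[
\delta=\sum_i(d_i-1)\binom{d_i+r}{r}-(r+1)^2>0.
\]
We first work in characteristic zero. There we show that the derivatives of the canonical form span the middle cohomology, up to classes that vanish on a dense open set. We then reduce this statement modulo $p$.

Over $\CC$, let $\Fl$ be the variety of flags $\Lambda'\subset\Lambda$ of dimensions $r-1$ and $r$, and let $\rho:\Fl\ra G$ be the projection. Let $E'$ be the bundle on $\Fl$ of forms of multidegree $\mathbf d$ on $\Lambda'$. It is a quotient of $\rho^*E$, and the kernel has rank
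\[
a=\sum_i\binom{d_i+r-1}{r}.
\]
Let $\cF''\subset\cF'\subset\Fl\times W$ be the subbundles defined by $f|_\Lambda=0$ and by $f|_{\Lambda'}=0$ respectively. Choose a dense open set $U\subset W$ over which $\cF$, $\cF'$ and $\cF''$ are smooth. For $f\in U$ defining $X$, denote their fibers by $F$, $F'$ and $F''$. Then $F=F_r(X)$, the map $\rho:F''\ra F$ is a $\PP^r$-bundle, $F'$ is a $\PP^{n-r}$-bundle over $F_{r-1}(X)$, and $F''$ has codimension $a$ in $F'$. Let $\cN_f$ be the image of the composite
\begin{equation}\label{correspondence}
H^{\delta+2r}(F',\CC)\longrightarrow H^{\delta+2r}(F'',\CC)\xrightarrow{\ \rho_*\ }H^\delta(F,\CC).
\end{equation}

\begin{lemma}\label{irreducible}
The representation of $\pi_1(U,f)$ on $H^\delta(F,\CC)/\cN_f$ is irreducible or zero.
\end{lemma}

We use the Fourier transform, as Chen, Vilonen and Xue \cite{CVX17} did for intersections of two quadrics. The properties we need can be found in \cite{Bry86} and in \cite[Section 3.7 and Proposition 10.3.18]{KS90}. The transform is an equivalence between monodromic constructible complexes on a vector bundle and on its dual. Suitably shifted, it is exact for the perverse $t$-structure, it commutes with direct image along a proper map of bases, and it takes $\CC_B[\operatorname{rk}B]$ to $\CC_{B^\perp}[\operatorname{rk}B^\perp]$ for every subbundle $B$.

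\begin{proof}
The annihilators of $\cF$ and $\cF'$ are the total spaces $E^\vee\subset G\times W^\vee$ and $E'^\vee\subset\Fl\times W^\vee$. Let $\kappa$ and $\kappa'$ be their projections to $W^\vee$, which are proper. Pullback along $\rho:E'^\vee\ra E^\vee$ gives a morphism
\[
\theta:R\kappa_*\CC\ra R\kappa'_*\CC.
\]
We first show that for every $i$, the kernel of the map $\pH^i(\theta)$ on perverse cohomology is simple or zero.

For $\xi\in W^\vee=\bigoplus\Sym^{d_i}V$, let $V_\xi\subset V$ be the smallest subspace such that $\xi\in\bigoplus\Sym^{d_i}V_\xi$. The fiber $\kappa^{-1}(\xi)$ consists of the planes $\Lambda$ containing $\PP V_\xi$, and $\kappa'^{-1}(\xi)$ consists of the flags with $\PP V_\xi\subset\Lambda'\subset\Lambda$. Let $D$ be the closed set where $\dim V_\xi\leq r$. For $\xi\in D$ the second fiber is a projective bundle over the first, so $\theta$ is injective on the cohomology of the stalk at $\xi$. Over the complement of $D$, the map $\kappa$ is proper and injective with smooth irreducible source. So the restriction of $R\kappa_*\CC$ to that open set is a shift of a simple perverse sheaf.

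By the decomposition theorem \cite{BBD82}, $R\kappa_*\CC$ is a direct sum of shifted simple perverse sheaves. We have just seen that all but one of them are supported in $D$. It is therefore enough to show that $\ker\pH^i(\theta)$ has no simple summand $Q$ with support $Y\subset D$. If it had, the composite
\[
Q[-i]\ra R\kappa_*\CC\ra R\kappa'_*\CC
\]
would factor through the perverse truncation ${}^{\mathfrak p}\tau_{<i}R\kappa'_*\CC$. In degree $i-\dim Y$, the cohomology sheaf of this truncation has support of dimension less than $\dim Y$. In the same degree, $Q[-i]$ has nonzero stalk at a general point of $Y$. This contradicts the injectivity of $\theta$ on stalks over $D$.

We now compute the Fourier transform of $\theta$. The morphism $\theta$ is the direct image of a nonzero morphism $\CC_{E^\vee}\ra R\rho_*\CC_{E'^\vee}$ on $G\times W^\vee$. Up to an overall shift, the transform of the latter is a nonzero element of
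\[
\mathrm{Hom}(\CC_{\cF},R\rho_*\CC_{\cF'}[2a])=\mathrm{Hom}(\CC_{\cF''},\CC_{\cF'}[2a])=H^0(\cF'',\CC)=\CC.
\]
So it is a nonzero multiple of pullback to $\cF''$ followed by the Gysin map to $\cF'$. Push forward to $W$ and restrict to $U$, where perverse cohomology is ordinary cohomology up to a shift. The transform preserves kernels and simple objects, and a simple perverse sheaf restricts on $U$ to one that is simple or zero. Hence the kernel of
\[
H^\delta(F,\CC)\ra H^\delta(F'',\CC)\ra H^{\delta+2a}(F',\CC)
\]
is an irreducible or zero representation of $\pi_1(U,f)$. This map is the transpose of (\ref{correspondence}) under Poincar\'e duality, so its kernel is dual to $H^\delta(F,\CC)/\cN_f$.
\end{proof}

\begin{lemma}\label{support}
There is a dense open set $\cF^\circ\subset\cF$, defined over $\QQ$, such that $\cN_f$ restricts to zero on $F\cap\cF^\circ$ for every $f\in U$.
\end{lemma}
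\begin{proof}
Let $\sigma$ and $\sigma'$ be the Pl\"ucker classes of $\Lambda$ and $\Lambda'$, and let $\psi:F''\ra F_{r-1}(X)$ be the projection. The cohomology of $F'$ is generated by $\sigma$ over that of $F_{r-1}(X)$. So $\cN_f$ is spanned by the classes
\[
\sigma^j\cdot\rho_*\psi^*\gamma,\qquad\gamma\in H^{\delta+2r-2j}(F_{r-1}(X),\CC).
\]
Those with $j\geq1$ vanish on the complement of a Pl\"ucker hyperplane.

Suppose that $j=0$. Computing $\dim F'$ in two ways gives $\delta+r+a=\delta_{r-1}+n-r$. Since some $d_i\geq3$, it follows that
\[
\delta+2r-\delta_{r-1}=m-1-a=\sum_i\binom{d_i+r-1}{r+1}-1\geq r+1.
\]
By the hard Lefschetz theorem, $\gamma$ is divisible by $\sigma'^{\,r+1}$. Let $\Gamma\subset\cF''$ be cut out by $r+1$ general Pl\"ucker hyperplanes for $\Lambda'$, defined over $\QQ$. Then $\psi^*\gamma$ vanishes on $F''\setminus\Gamma$, and so $\rho_*\psi^*\gamma$ vanishes on $F\setminus\rho(\Gamma)$. As $\Gamma$ has codimension $r+1$ and $\rho$ has relative dimension $r$, the closed set $\rho(\Gamma)$ is not all of $\cF$. We take $\cF^\circ$ to be the complement of the union of $\rho(\Gamma)$ and a Pl\"ucker hyperplane.
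\end{proof}

Let $K_0=\QQ(W)$, and let $F_{K_0}$ and $F^\circ_{K_0}$ be the generic fibers of $\cF$ and $\cF^\circ$. Let $\omega$ be a nowhere vanishing $\delta$-form on $F_{K_0}$. The ring $\mathcal D$ of differential operators on $K_0$ acts on de Rham cohomology through the Gauss--Manin connection.

\begin{lemma}\label{generation}
For every $\eta\in H^\delta_{\dR}(F_{K_0}/K_0)$ there is an operator $P\in\mathcal D$ such that $\eta-P[\omega]$ restricts to zero on $F^\circ_{K_0}$.
\end{lemma}
\begin{proof}
Let $J$ be the kernel of restriction to $F^\circ_{K_0}$, and put $J'=J+\mathcal D[\omega]$. This subspace is stable under $\mathcal D$. An embedding $K_0\subset\CC$ gives a point $f\in W(\CC)$, which we may take in $U$, and it identifies $J'\otimes\CC$ with a monodromy invariant subspace of $H^\delta(F,\CC)$. By Lemma \ref{support} we have $\cN_f\subset J\otimes\CC$. A nonzero holomorphic form on a smooth projective variety has nonzero class on every dense Zariski open set \cite[Section 3.2]{Del71}, so $[\omega]\notin J$. Thus $J'\otimes\CC$ strictly contains $\cN_f$, and by Lemma \ref{irreducible} it is all of $H^\delta(F,\CC)$.
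\end{proof}

The last step adapts an idea of Ogus \cite{Ogu01}, who controlled the Hasse invariant of a Calabi--Yau family by differentiating its canonical form.

\begin{proof}[Proof of Proposition \ref{hasse}]
Let $w=(w_1,w_2,\ldots)$ be the coefficients of $f$, which are coordinates on $W$. We may shrink $F^\circ_{K_0}$ so that it is affine. Choose a nonzero $h\in\ZZ[w]$ such that the following hold over $R=\ZZ[w][1/h]$.
\begin{enumerate}
\item The universal Fano scheme $F_R$ is smooth over $R$, and $\omega$ generates $\Omega^\delta_{F_R/R}$.
\item The Hodge and de Rham cohomology modules of $F_R/R$ are free, and so commute with base change.
\item The set $F^\circ_{K_0}$ extends to an affine open set $F^\circ_R\subset F_R$ that meets every fiber.
\item For some basis $\{\eta_i\}$ of $H^\delta_{\dR}(F_R/R)$, we have $\eta_i=P_i[\omega]$ in $H^\delta_{\dR}(F^\circ_R/R)$, where each $P_i$ is a polynomial in the $\partial/\partial w_l$ with coefficients in $R$.
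\end{enumerate}
The last condition can be arranged by Lemma \ref{generation}, since de Rham cohomology commutes with localization of $R$.

Let $p$ be any prime such that $h\not\equiv0\pmod p$; this excludes only finitely many primes. Let $k$ have characteristic $p$, and put $K=k(W)$ and $L=k(\cF)$. By Lemma \ref{rankOne}, it suffices to derive a contradiction from the assumption that $C$ vanishes on $M(\cF)$.

Choose a separating transcendence basis $y=(y_1,\ldots,y_\delta)$ of $L/K$. Then $(y,w)$ is a $p$-basis of $L$, and we can write
\[
\omega=\sum_{I,J}g_{I,J}^p\,y^Iw^J\,dy,
\]
where the entries of $I$ and $J$ lie between $0$ and $p-1$. Let $I_0$ and $J_0$ be the indices all of whose entries equal $p-1$. For every $J$, the form $w^{J_0-J}\,\omega\wedge dw$ belongs to $M(\cF)$, and $C$ takes it to $g_{I_0,J}\,dy\wedge dw$. So all the $g_{I_0,J}$ are zero. Each remaining term of $\omega$ is exact over $K$, because some entry of $I$ is less than $p-1$. Hence $[\omega]=0$ in $H^\delta_{\dR}(L/K)$. The Gauss--Manin connection is compatible with reduction modulo $p$ and with restriction to open sets. By (4), we conclude that the restriction map
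\begin{equation}\label{restriction}
H^\delta_{\dR}(F_K/K)\ra H^\delta_{\dR}(L/K)
\end{equation}
is zero.

On the other hand, let $\cH^j$ be the $j$th cohomology sheaf of the de Rham complex of $F_K/K$, and consider the conjugate spectral sequence
\[
E_2^{ij}=H^i(F_K,\cH^j)\Longrightarrow H^{i+j}_{\dR}(F_K/K).
\]
The Cartier isomorphism \cite[Theorem 7.2]{Kat70} identifies $\cH^j$ with the sheaf of $j$-forms on the Frobenius twist of $F_K$. By (2) and Hodge theory in characteristic zero, the two sides have the same total dimension, so the spectral sequence degenerates. In particular $H^\delta_{\dR}(F_K/K)$ surjects onto $H^0(F_K,\cH^\delta)$. The sheaf $\cH^\delta$ is a trivial line bundle on the Frobenius twist. Its space of sections is therefore nonzero and injects into its generic stalk, which is $H^\delta_{\dR}(L/K)$. So (\ref{restriction}) is nonzero, which is the desired contradiction.
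\end{proof}

\begin{thebibliography}{CVX17}

\bibitem[AS16]{AS16} A.~Adolphson and S.~Sperber, \emph{$A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface}, Finite Fields Appl. \textbf{41} (2016).

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[Bry86]{Bry86} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986).

\bibitem[BS08]{BS08} R.~Beheshti and J.~Starr, \emph{Rational surfaces in index-one Fano hypersurfaces}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem[CVX17]{CVX17} T.-H.~Chen, K.~Vilonen and T.~Xue, \emph{On the cohomology of Fano varieties and the Springer correspondence}, Adv. Math. \textbf{318} (2017).

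\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[DM98]{DM98} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[Kat70]{Kat70} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem[Kat73]{Kat73} N.~Katz, \emph{Le niveau de la cohomologie des intersections compl\`etes}, SGA 7 II, Expos\'e XXI, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Knu09]{Knu09} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ogu01]{Ogu01} A.~Ogus, \emph{On the Hasse locus of a Calabi--Yau family}, Math. Res. Lett. \textbf{8} (2001).

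\bibitem[PZ21]{PZ21} Zs.~Patakfalvi and M.~Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, Math. Ann. \textbf{380} (2021).

\bibitem[RW18]{RW18} E.~Riedl and M.~Woolf, \emph{Rational curves on complete intersections in positive characteristic}, J. Algebra \textbf{494} (2018); arXiv:1609.05958.

\bibitem[RY20]{RY20} E.~Riedl and D.~Yang, \emph{Rational curves on general type hypersurfaces}, J. Differential Geom. \textbf{116} (2020); numbering as in arXiv:1605.01759.

\bibitem[Shi74]{Shi74} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974).

\end{thebibliography}
\end{document}
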